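# The sl(n) homotopy type of a matched diagram is a truncated Khovanov cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Lobb and Schütz associate a spectrum to a link diagram divided into twist regions. It is the Lipshitz–Sarkar spectrum when n = 2, and it refines sl(n) Khovanov–Rozansky cohomology when the diagram is matched. We give a short construction and proof. We lengthen each twist region, form the ordinary cube of resolutions for Z[x]/(xⁿ), and keep the generators of small weight. No new flow category, obstruction theory or case check of three-dimensional faces is needed. We also show that the result is their spectrum.

## 1. Introduction

### Previous results

Lipshitz and Sarkar [LS] refined Khovanov cohomology to a spectrum. Hu–Kriz–Kriz [HKK] and Lawson–Lipshitz–Sarkar [LLS1, LLS2] recast this spectrum as the realization of a cube of finite sets and correspondences. Krasner [Kr] found a small complex C(D) that computes the sl(n) cohomology [KR] of a matched diagram D.

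Jones, Lobb and Schütz [JLS] lifted C(D) to a spectrum. Their main result is this construction together with their Theorems 1.2 and 1.5, which identify the spectrum for n = 2 and its cohomology for general n.

Since C(D) is not a cube, they build a new flow category from Morse functions on products of lens spaces. They construct a cover of it by checking three-dimensional configurations, and they frame it by obstruction theory. They then compare the case n = 2 with [LS] by induction on twist length. I know of no other proof. The recent treatments [ALM, LaSt] of bipartite links work at chain level.

### The theorem

The terms and grading conventions are defined in §2.

**Theorem.** *For every n ≥ 2 and every glued diagram D, Definition 4 gives a finite spectrum Xⁿ(D), split as a wedge over quantum degrees, with the following properties.*

**(a)** *It is equivalent to a CW spectrum with one cell for each generator of C(D), whose integral cellular cochain complex is C(D).*

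**(b)** *X²(D) is the Lipshitz–Sarkar spectrum of the underlying link diagram.*

**(c)** *If D is matched, the complex cohomology of Xⁿ(D) is the sl(n) Khovanov–Rozansky cohomology of D, as a bigraded vector space.*

**(d)** *Xⁿ(D) is equivalent to the spectrum of [JLS], in each quantum degree.*

Parts (a)–(c) are the main result of [JLS]. We prove them in §§3–5 without using that paper. Our outside inputs are Krasner's complex, which [JLS] also quotes, and the standard realization of cubes. Part (d), proved in §6, shows that we have not changed the object. It necessarily uses their definition, but it does not use their two theorems.

### What is new

1. The spectrum is the realization of a truncated ordinary cube. For n = 2 the truncation removes nothing, which gives (b).
2. The coherence of the cube follows, for all n at once, from a counting argument and the Seifert form of a torus.
3. A single cancellation lemma gives (a), (c) and (d).

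The flow category of [JLS] is smaller than our cube and remains the better tool for computing Steenrod squares.

Several ideas are borrowed. Describing the ladybug matching through the homology of an embedded torus is due to [HKK] for n = 2. The choice of cube is suggested by Przytycki's relation between twists and Hochschild complexes [Pr]. Comparing two twists by placing them side by side follows the uniqueness proof for the Cooper–Krushkal projector [CK].

## 2. Conventions and quoted results

Put A = Z[x]/(xⁿ). A *label* a ∈ {0, …, n−1} on a circle stands for xᵃ. The Frobenius algebra A gives the following saddle map σ.

- A merge sends (a, b) to a+b, or to zero if a+b ≥ n.
- A split sends c to the sum of all (a, b) with a+b = c+n−1.

### The small complex

A *glued diagram* is a link diagram in S² whose crossings lie in specified disjoint *boxes*. A box of index r ≠ 0 contains |r| horizontal half-twists. It has a horizontal smoothing H, and a vertical smoothing V consisting of a left arc and a right arc. The index is positive when H is Khovanov's 0-smoothing. An oriented glued diagram is *matched* if all indices are even and the two strands in each box are oppositely oriented.

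Let x_L and x_R denote multiplication by x on the two arcs of V, and put

$$\delta=x_L-x_R,\qquad \tau=\sum_{a+b=n-1}x_L^a x_R^b .$$

To a box of index r > 0 assign the complex

$$H\xrightarrow{\sigma}V\xrightarrow{\delta}V\xrightarrow{\tau}V\xrightarrow{\delta}V\xrightarrow{\tau}\cdots$$

in degrees 0, …, r. For r < 0, reverse the maps and use degrees r, …, 0. For a glued diagram E, let C(E) be the total complex obtained by inserting these complexes in the boxes and assigning A to each circle.

A *generator* of C(E) consists of a degree sᵢ for each box and a label on each resulting circle. There is an *arrow* y → z if z occurs in the image of y under one of the saddles in the differential, or under one of the monomials of δ or τ in it. Thus arrows record the terms of the differential before any cancellation.

Define a strictly increasing sequence by

$$w(1),w(2),w(3),\ldots\;=\;0,\ 1,\ n,\ n+1,\ 2n,\ 2n+1,\ \ldots$$

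The map between the j-th and (j+1)-st copies of V has degree w(j+1) − w(j) in x. We grade C(E) by

$$h=\sum_i s_i,\qquad q=\sum_{\text{circles}}(2a+1-n)-\sum_{s_i\ne0}\operatorname{sgn}(s_i)\bigl(n-1+2w(|s_i|)\bigr).$$

Every arrow raises h by one and preserves q.

Let R be the sum of the indices of D and ω its writhe. In part (b), Khovanov's bigrading is (h + (ω−R)/2, −q + (3ω−R)/2). The bigrading in part (c) is the one in the next statement.

**(K) Krasner's theorem** ([Kr]; see also [Lo, Theorem 2.1]). *If D is matched, then C(D) with complex coefficients, bigraded by (h−R, q+nR), computes the sl(n) Khovanov–Rozansky cohomology of D.*

### Cube functors

A functor F from the cube {0,1}ᴺ to the Burnside category, or *cube functor*, consists of:

- a finite set F(u) of generators at each vertex u;
- a finite set F(y,z) for all y ∈ F(u) and z ∈ F(v) with u < v;
- for u < u′ < v, associative bijections

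$$\coprod_{y'\in F(u')}F(y,y')\times F(y',z)\longrightarrow F(y,z).\tag{1}$$

Its cochain complex has coefficients ±|F(y,z)| along the edges of the cube, with the usual signs. We use the following facts from [LLS1, §§3–7] and [LLS2, §4].

**(R1)** *F has a realization |F|. This is a CW spectrum with one cell for each generator and with this cochain complex. The cell z is attached only to cells y with F(y,z) nonempty.*

**(R2)** *F is determined up to isomorphism by its vertices, its edges, and the bijections between the two composites around each square. The Lipshitz–Sarkar spectrum is |F| for Khovanov's cube, with the ladybug matching on squares.*

**(R3)** *Cube functors are equivalent to flow categories covering the cube flow category. Under this equivalence, |F| is the Cohen–Jones–Segal realization for any framing pulled back from the cube.*

We need (R3) only for part (d).

## 3. The cube functor for Z[x]/(xⁿ)

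In this section all boxes of E have index ±1, so C(E) is the ordinary cube of resolutions for A.

A *path* from u to v is an increasing edge path in the cube. A *labelled path* also has a generator at each of its vertices, with consecutive generators joined by arrows. To construct a cube functor, we must identify the labellings of different paths coherently.

A path has a *trace*, a surface in S² × [0,1] with one saddle for each step. Changing the path from u to v changes only the heights of the saddles. These heights range over a convex set, so the components of the different traces, and their homology groups, are canonically identified.

Each component S has a trivalent graph G. Its vertices are the saddles. Each edge follows one circle upward from its creation to its destruction, and the edges that reach ∂S are called *legs*. The first Betti number of G is the genus of S. A labelled path labels the edges of G.

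**Lemma 1.** *Fix labels on ∂S. Whether they extend to a labelling of G is independent of the path. If they extend, one of the following holds.*

1. *S has genus zero and the extension is unique.*
2. *S has genus one and there is exactly one extension for each t ∈ {0, …, n−1}. Going around the cycle of G in a fixed direction, the edges traversed upward have label t, and those traversed downward have label n−1−t.*

*Proof.* The number of extensions is a matrix entry of the map that the Frobenius algebra assigns to S. It is therefore independent of the path. The case of a cylinder is trivial, so assume that G has a vertex.

Let an edge labelled a give a tokens to its upper end and n−1−a tokens to its lower end. The merge rule and the split rule then say the same thing: *every vertex receives exactly n−1 tokens.*

If G is a tree, this rule determines all labels, working inward from the legs.

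In general, suppose G has k vertices and e edges other than legs. The vertices receive k(n−1) tokens, of which these edges supply e(n−1). So the genus e−k+1 is at most one. If it equals one, the legs give the vertices nothing.

In that case, work inward along the trees attached to the cycle. A vertex that receives nothing from its two outer edges receives n−1 tokens from its inner edge. That edge then gives nothing to its other end. Thus all labels off the cycle are forced, and the vertices on the cycle receive all their tokens from the cycle. The remaining condition is that every cycle edge gives the same number t forward and n−1−t backward. ∎

The parameter t depends on a direction around the cycle. We now describe that choice without reference to the path.

### The two cones of a torus

Fix a checkerboard colouring of E. Orient every circle of every resolution as the boundary of its black region. Regard S² × [0,1] as the complement of two balls in S³.

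For a component S of genus one, consider the plane

$$\Lambda(S)=H_1(S;\mathbb R)/\operatorname{im}H_1(\partial S;\mathbb R)$$

with the Seifert quadratic form Q(α) = lk(α, α⁺), where α⁺ is a normal push-off. The form is well defined on this quotient because the boundary circles bound discs in the two balls. It is invariant under isotopy, so it is independent of the path.

The associated bilinear form is lk(α, β⁺) + lk(β, α⁺). Modulo 2 this is the intersection form, so it has odd determinant and Q is nondegenerate. A level circle γ has Q(γ) = 0, since it can be pushed off within its level sphere.

At each saddle, the sum of the classes of the incoming circles equals that of the outgoing circles. The legs have class zero in Λ(S). Hence all edges off the cycle have class zero, and the cycle edges have class γ or −γ according as they are traversed upward or downward. Here γ ≠ 0, since a circle on the cycle does not separate S.

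So Q has a nonzero null vector and has signature (1,1). The set

$$\{\alpha\ne0 : Q(\alpha)\ge0\}$$

therefore has two components, exchanged by −1. We call them the *cones* of S.

Lemma 1 now says that the label of a circle on the cycle depends only on the cone containing its class. More precisely, whatever the path, the extensions correspond bijectively to the functions

$$f_S:\{\text{cones of }S\}\to\{0,\dots,n-1\}\quad\text{whose two values sum to }n-1 .\tag{2}$$

Call two labelled paths *equivalent* if they have the same first generator, the same last generator, and the same function f_S on every component of genus one.

**Proposition 2.** *Let F_E(y,z) be the set of equivalence classes of labelled paths from y to z. Concatenation makes F_E a cube functor. Its cochain complex is C(E), up to a degree shift and the signs of generators.*

*Proof.* By Lemma 1 and (2), each class contains exactly one labelling of each path.

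Next we check that concatenation respects equivalence. Let μ and μ′ be equivalent, and attach the same labelled path ν to both, at either end. Let S be a component of genus one of the resulting trace.

Suppose some circle at a vertex of ν, possibly the junction vertex, has nonzero class in Λ(S). Then its label determines f_S for both concatenations.

Otherwise the cycle of G lies in a component S′ of the trace of μ, and S′ has genus one. All boundary circles of S′ vanish in Λ(S), so inclusion induces a map Λ(S′) → Λ(S). This map preserves the nondegenerate form Q, so it is an isomorphism carrying cones to cones. Thus f_S is determined by the function on the cones of S′, which is the same for μ and μ′.

Hence (1) is well defined. It is bijective, because both sides are the set of labellings, from y to z, of one fixed path through u′. It is associative because concatenation is. Along an edge of the cube, F_E(y,z) has one element if there is an arrow y → z and is empty otherwise. ∎

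### The ladybug matching

The trace of a square has a component of genus one exactly when a circle splits and the two pieces merge again. This is the *ladybug* configuration: a circle with two surgery arcs, one on each side, whose endpoints alternate.

The endpoints cut the circle into consecutive arcs e₁, …, e₄. The two intermediate resolutions have circles of classes

$$\{e_1+e_2,\ e_3+e_4\}\qquad\text{and}\qquad\{e_2+e_3,\ e_4+e_1\}.$$

There are two bijections between these pairs. The ladybug matching of [LS] selects one of them by turning right at the ends of a surgery arc.

**Lemma 3.** *For one of the two orientations of S³, the following holds in every ladybug square. Two labelled paths with the same ends are equivalent exactly when ladybug-matched circles have equal labels. In every other square, F_E(y,z) has at most one element.*

*Proof.* The last sentence is Lemma 1(1).

In a ladybug square, Λ is spanned by the four displayed classes modulo e₁+e₂+e₃+e₄. So e₁+e₂ and e₂+e₃ form a basis of null vectors. They lie in the same cone for exactly one of the forms Q and −Q. Thus lying in the same cone selects one of the two bijections, and reversing the orientation of S³ selects the other.

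This rule does not depend on the colouring, since exchanging the colours negates all four classes and preserves Q. Both this rule and the ladybug matching are invariant under orientation-preserving diffeomorphisms of S². Any two ladybug configurations are related by such a diffeomorphism. So the orientation of S³ that makes the rules agree in one ladybug makes them agree in all. ∎

We fix this orientation. By (R2), F_E is the Lipshitz–Sarkar cube functor when n = 2.

## 4. The spectrum

A *row* is a left-to-right concatenation of boxes whose indices have the same sign. Suppose that in some generator k ≥ 1 of these boxes are vertical. The smoothing of the row then consists of two *outer arcs* and k−1 *inner circles*. Define the *weight* of the row to be

$$\sum_{\text{vertical boxes}}w(|s_i|)\;+\sum_{\text{inner circles}}\begin{cases}a&\text{in a negative row,}\\ n-1-a&\text{in a positive row,}\end{cases}$$

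where a is the label of the circle. If all its boxes are horizontal, give the row the weight w(0) := −1.

**Monotonicity.** *No arrow increases the weight of a negative row.* Indeed, arrows in other boxes leave it unchanged, and an arrow within the row does one of four things.

- It applies a monomial of δ or τ. The weight drops by the exponent of x that lands on the outer arcs.
- It merges two inner circles. The weight is unchanged.
- It merges an inner circle labelled a into an outer arc. The weight drops by a.
- It makes the whole row horizontal. The weight drops from 0 to −1.

**Duality.** Transposing and replacing every label a by n−1−a exchanges merges with splits and preserves multiplication by x. Up to signs, it identifies the dual of C(E) with the complex of the mirror diagram. It reverses arrows and preserves weights. In particular, no arrow decreases the weight of a positive row.

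Suppose the boxes of E are grouped into rows and each row is given a *bound*. A generator is *admissible* if the weight of each row is at most its bound. By monotonicity, a chain of arrows between admissible generators passes only through admissible generators. They therefore span a subquotient complex of C(E), which we denote by C_adm(E). If all indices are ±1, then for the same reason F_E restricts to a cube functor on the admissible generators.

**Definition 4.** The *expansion* of a box of index r is a row of w(|r|)+1 boxes of index sgn(r). Let D♯ be obtained from D by replacing each box by its expansion, with bound w(|r|). The spectrum **Xⁿ(D)** is the realization of the cube functor of D♯ restricted to admissible generators, shifted so that each cell has dimension h.

The diagram D♯ is unoriented and need not represent the same link as D. By (R1), Xⁿ(D) splits as a wedge over q and has cellular cochain complex C_adm(D♯).

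For example, suppose all indices are ±2. Then D♯ has the same crossings as D, and the only restriction is on the small circle inside each box. Its label must be 0 or 1 in a negative box, and n−1 or n−2 in a positive box.

**Proof of (b).** For n = 2 we have w(r) = r−1. So D♯ is D with every crossing in its own box. A row of r crossings has at most r−1 inner circles, each of weight at most one. Thus every generator is admissible, and Lemma 3 and (R2) apply. ∎

## 5. Cancellation

For a negative row T, define a complex K(T) as follows. Join the two right endpoints of T by a cap. Each smoothing then consists of one arc and some circles. Assign A to each circle and Z = A/(x) to the arc, and use the maps of §2.

Grade K(T) by weight, meaning the sum of the labels of its circles and of the numbers w(|sᵢ|) for its vertical boxes. The differential preserves this grading. For the two rows in the next lemma, capping on the left gives an isomorphic complex, by symmetry.

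**Lemma 5.** *If T is a box of index −r < 0, or the expansion of such a box, then K(T) is acyclic in weights at most w(r).*

*Proof.* For the box, K(T) is, up to signs, the exact sequence

$$\cdots\xrightarrow{x}A\xrightarrow{x^{n-1}}A\xrightarrow{x}A\longrightarrow\mathbb Z\longrightarrow0$$

with only the last r copies of A retained. The omitted terms have weights at least w(r+1) > w(r).

Now let K_N be the complex of a row of N boxes of index −1, so K₀ = Z. Resolving the box next to the cap shows that K_N is the cone of a map

$$K_{N-1}\otimes A\longrightarrow K_{N-1}$$

that sends y ⊗ 1 to y. Cancelling this identity map gives, up to degree shifts,

$$K_N\simeq K_{N-1}\otimes(A/\mathbb Z)\simeq\cdots\simeq(A/\mathbb Z)^{\otimes N}.$$

The last group lies in weights at least N. For the expansion, N = w(r)+1. ∎

**Lemma 6.** *Suppose one row of E consists of a box of index r next to its expansion, with bound w(|r|). Call either of these two pieces U and the other T. Let E′ be obtained by replacing U with two horizontal strands, keeping all bounds.*

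*The admissible generators in which U is entirely horizontal span C_adm(E′). This is a subcomplex of C_adm(E) if r < 0 and a quotient complex if r > 0. The complex spanned by the remaining admissible generators is acyclic, and so is its associated graded complex for the weights of the rows.*

*Proof.* By duality we may assume r < 0. No arrow turns a horizontal negative box into a vertical one, so the generators with U horizontal span a subcomplex. It is C_adm(E′), with the same bigrading and weights.

Filter the remaining generators by the weights of all rows and by the degrees sᵢ of all boxes outside T. Each of these quantities is monotone along arrows. The associated graded complex keeps only the arrows in T that preserve weight.

Since U has a vertical box, the nearest such box caps off T. By the list in §4, an arrow in T preserves weight exactly when it puts no positive power of x on the outer arc. Such an arrow leaves all labels unchanged except those on the circles of the capped row T.

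So the associated graded complex is a direct sum of homogeneous summands of K(T). Their weights are at most w(|r|), because U contributes a nonnegative weight to the row. They are acyclic by Lemma 5. All the filtrations are finite, so both assertions follow. ∎

Let D⁺ be obtained from D by placing next to each box its expansion. Treat each such pair as one row, with bound w(|r|). Deleting the expansions one at a time leads to D, where every generator is admissible. Deleting the original boxes one at a time leads to D♯. Lemma 6 therefore gives zigzags of quasi-isomorphisms

$$C(D)\;\simeq\;C_{\rm adm}(D^+)\;\simeq\;C_{\rm adm}(D^\sharp).\tag{3}$$

They preserve the bigrading, and they remain quasi-isomorphisms on the associated graded complexes for the weights.

**Proof of (c).** The last complex in (3) is the cellular cochain complex of Xⁿ(D). Apply (K). ∎

**Proof of (a).** For a generator of any complex in (3), let ℓᵢ be the least j ≥ 0 such that the i-th row has weight at most w(j). Put

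$$\ell=\sum_i\operatorname{sgn}(r_i)\,\ell_i .$$

By monotonicity, no arrow lowers ℓ. On C(D) we have ℓ = h.

Since ℓ is a function of the weights, the maps in (3) induce isomorphisms on the first pages (E₁, d₁) of the spectral sequences for ℓ. For C(D), that page is C(D) itself.

By (R1), the cells of Xⁿ(D) with ℓ ≤ p form a subcomplex $X_p$. We have just shown that the cohomology of $X_p/X_{p-1}$ is the free group Cᵖ(D), concentrated in degree p. By the Hurewicz and Whitehead theorems, this finite spectrum is a wedge of p-spheres indexed by the generators of Cᵖ(D).

Thus, up to equivalence, $X_p$ is obtained from $X_{p-1}$ by attaching one p-cell for each such generator. The resulting cellular cochain complex is (E₁, d₁) = C(D). The argument applies separately in each quantum degree. ∎

## 6. Agreement with the construction of Jones, Lobb and Schütz

In [JLS, §3 and §4.1], a glued diagram E determines a flow category L(E). It covers a "sock" category S(E), which depends only on n and the indices. It is framed by pulling back a framing of the relevant moduli spaces of S(E). Their spectrum is the realization of L(E), for any such framing.

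We need three features of this definition.

**(J1)** The objects of L(E) are the generators of C(E). A moduli space is nonempty only if its two objects are joined by a chain of arrows. With the standard signs, the cochain complex is C(E).

**(J2)** Let E′ be obtained by replacing some boxes with horizontal strands. The full subcategories of L(E) and S(E) in which those boxes have degree zero are L(E′) and S(E′), with the same covering map.

**(J3)** If all indices are ±1, then S(E) is the cube flow category, and L(E) has one point for each arrow. In a ladybug square, an interval joins two broken flow lines exactly when ladybug-matched circles have equal labels.

We also use [LS, Lemma 3.32]: deleting an upward closed or downward closed subcategory with acyclic cochain complex from a framed flow category does not change its stable homotopy type.

**Proof of (d).** Frame L(D⁺) by pullback, with the standard signs. By (J1) and monotonicity, a broken flow line between admissible objects passes only through admissible objects. So these objects form a framed flow category L_adm(D⁺).

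By (J1), each deletion in Lemma 6 removes an upward closed or downward closed subcategory, and by that lemma its cochain complex is acyclic. So each deletion preserves the stable homotopy type in every quantum degree. By (J2), the two sequences of deletions in (3) give

$$|L(D)|\;\simeq\;|L_{\rm adm}(D^+)|\;\simeq\;|L_{\rm adm}(D^\sharp)|,$$

where the framings at the two ends are pulled back from S(D) and S(D♯).

The left side is the spectrum of [JLS]. By (J3), Lemma 3 and (R2), the category L(D♯) corresponds to the cube functor of D♯ from Proposition 2. By (R3), the right side is Xⁿ(D). ∎

In particular, parts (b)–(d) give Theorems 1.2 and 1.5 of [JLS] for the spectrum exactly as defined there. We have not reproved their supplementary invariance results (Propositions 1.6 and 1.7) or their computations. By (d), those apply to Xⁿ(D) as well.
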